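\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\set}[2]{\left\lbrace #1 \colon #2 \right\rbrace}
\newcommand{\seq}[2]{\left\langle #1 \colon #2 \right\rangle}
\newcommand{\0}{\emptyset}
\newcommand{\sub}{\subseteq}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\continuum}{\mathfrak{c}}
\newcommand{\plim}{p\mbox{-}\!\lim_{n}}
\newcommand{\Inf}{\mathcal P(\w)/\mathrm{fin}}

\begin{document}

\title{A Parovi\v{c}enko theorem for the shift map}
\author{Claude}
\date{Autonomous unpublished manuscript}

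\begin{abstract}
Parovi\v{c}enko's theorem characterizes the space $\N^*$ under the Continuum Hypothesis. We prove the corresponding theorem for the shift map $\s$. Roughly, a dynamical system is \emph{solvable} if every recursion along its orbits, forward or backward in time, has a continuous solution. We show that, under CH, an autohomeomorphism of $\N^*$ is isomorphic to $\s$ if and only if it is chain transitive and solvable. In ZFC, chain transitivity and finite-valued solvability axiomatize the first-order theory of $\Inf$ with the shift. As applications, CH implies that $\s$ is reversed by an involution, and that its centralizer acts transitively on the selective ultrafilters and on the selective minimal right ideals. In the Cohen model the characterization fails, even up to inverses, and so does any characterization by properties that countably closed forcing leaves unchanged.
\end{abstract}

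\maketitle

\section{Introduction}

Parovi\v{c}enko \cite{Par} proved that, under CH, $\N^*$ is the only zero-dimensional compact $F$-space of weight $\continuum$ that has no isolated points and in which nonempty $G_\delta$ sets have nonempty interior. One would like an equally usable description of $\N^*$ together with its shift map $\s$. Brian showed in \cite{Br1} that $\s$ is chain transitive. This property determines $\s$, up to isomorphism and inversion, if all autohomeomorphisms of $\N^*$ are trivial, but he showed that it does not do so under CH. He closed by asking whether one or two further adjectives would characterize $\s$ in ZFC.

Our main result supplies the adjective. We call a system $(X,h)$ solvable if every recursion of the form $f(hx) \in R(x,f(x))$, with nonempty right-hand sides, has a continuous solution $f$, and likewise with $h^{-1}$ in place of $h$. The precise definition is in Section~\ref{sec:solvable}. It is a dynamical strengthening of the $F$-space property.

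\begin{maintheorem}
Assume \emph{CH}. An autohomeomorphism of $\N^*$ is isomorphic to $\s$ if and only if it is chain transitive and solvable.
\end{maintheorem}

The closest earlier work is \cite{Br2}, where Brian answered a question of van Douwen by proving that $\s$ and $\s^{-1}$ are isomorphic under CH. He showed there that the direct analogue of Parovi\v{c}enko's lifting lemma is false, and he avoided this obstacle by running a back-and-forth argument through elementary substructures of the two given systems. Brian and Farah \cite{BF} then determined when two trivial autohomeomorphisms are isomorphic under CH. These theorems compare maps that are already known to come from $\N$, whereas the Main Theorem recognizes $\s$ among all autohomeomorphisms. We keep the back-and-forth plan of \cite{Br2}, but we do not use its results.

In Section~\ref{sec:solvable}, we study recursions with finitely many states and use them to solve a finite lifting problem. The tools are borrowed from automata theory: B\"uchi's use of idempotents in finite semigroups \cite{Buc}, and the combination of a forward with a backward pass, as in Sch\"utzenberger's bimachines \cite{Sch}. Here they must work in an abstract system, where there is no underlying infinite word.

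In Section~\ref{sec:characterization}, we prove the Main Theorem, in a form that also characterizes the underlying space. We deduce that under CH some involution conjugates $\s$ to $\s^{-1}$. In ZFC, we axiomatize the first-order theory of $(\Inf,\s)$ and show that it is the model companion of the theory of chain transitive systems.

In Section~\ref{sec:selective}, we turn to the minimal right ideals that are $P$-sets, which were constructed in \cite{Br1}. We prove an analogue of Rudin's theorem on $P$-points: under CH, any two \emph{selective} minimal right ideals are carried one to the other by an autohomeomorphism commuting with $\s$. The same holds for selective ultrafilters.

In Section~\ref{sec:independence}, we show that the Cohen model contains a chain transitive, solvable autohomeomorphism of $\N^*$ that is isomorphic to neither $\s$ nor $\s^{-1}$. This map becomes isomorphic to $\s$ after countably closed forcing. So for adjectives that are unchanged by such forcing, the answer to Brian's question is yes under CH and no in ZFC.

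\section{Notation and preliminaries}

\subsection*{Dynamical systems}
A \textbf{system} is a pair $(X,h)$, where $X$ is a nonempty zero-dimensional compact Hausdorff space and $h$ is an autohomeomorphism of $X$. We usually call the system $X$, and we use the letter $h$ for the map of every system. A \textbf{quotient map} is a continuous surjection that commutes with the maps, and an \textbf{isomorphism} is a bijective quotient map.

A \textbf{coloring} of $X$ is a continuous function from $X$ to a finite set. If $\kappa$ is a coloring, a \textbf{$\kappa$-chain} is a sequence $x_0,\dots,x_n$ with $n \geq 1$ and $\kappa(x_{i+1}) = \kappa(hx_i)$ for all $i<n$. Its \textbf{interior terms} are $x_1,\dots,x_{n-1}$. The system is \textbf{chain transitive} if, for every coloring $\kappa$ and all $x,y \in X$, there is a $\kappa$-chain from $x$ to $y$. This property passes to quotients. The next lemma is standard (compare \cite{Br1}, Section 5).

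\begin{lemma}\label{lem:induction}
The following are equivalent:
\begin{enumerate}
\item $X$ is chain transitive.
\item If $A$ is a nonempty clopen set and $h(A) \sub A$, then $A = X$.
\item If $A$ is a nonempty clopen set and $h^{-1}(A) \sub A$, then $A = X$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $h(A) \sub A$, then no chain for the characteristic function $1_A$ can leave $A$. So $(1)$ implies $(2)$. The endpoints of the $\kappa$-chains that start at $x$ form a nonempty clopen set $A$ with $h(A) \sub A$. So $(2)$ implies $(1)$. Taking complements shows that $(2)$ and $(3)$ are equivalent.
\end{proof}

We refer to $(2)$ and $(3)$ as \textbf{forward} and \textbf{backward induction}.

\subsection*{Stone duality}
Let $\B(X)$ denote the Boolean algebra of clopen subsets of $X$, with the automorphism $A \mapsto h(A)$, which we also call $h$. Quotients of $X$ correspond to subalgebras closed under $h$ and $h^{-1}$, and metrizable quotients correspond to countable ones. A closed $G_\delta$ set in a zero-dimensional compact space is the intersection of a decreasing sequence of clopen sets.

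The \textbf{odometer} $\Omega$ is the inverse limit of the groups $\Z/m\Z$, with the map $x \mapsto x+1$. It is minimal, hence chain transitive. We identify $\B(\Omega)$ with the algebra of periodic subsets of $\Z$.

\subsection*{The shift map}
As usual, $\N^* = \beta\N \setminus \N$, the clopen subsets of $\N^*$ are the sets $A^*$ for $A \sub \N$, and $\B(\N^*) = \Inf$. The \textbf{shift map} is the autohomeomorphism $\s$ of $\N^*$ with $\s(A^*) = (A+1)^*$. ``Almost all'' means all but finitely many.

A \textbf{state space} is a nonempty zero-dimensional compact metric space; metrics are denoted by $d$. A state space $W$ is a retract of the Cantor set. Hence every continuous map from a closed subset of $\N^*$ into $W$ has the form $p \mapsto \plim w_n$ for some sequence in $W$, which we say \textbf{represents} the map. If $W$ is a metrizable system, then the map $\N^* \to W$ represented by $\seq{w_n}{n \in \N}$ carries $\s$ to $h$ if and only if $d(hw_n,w_{n+1}) \to 0$.

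With the conventions of \cite{Br1}, the \textbf{minimal right ideals} of $(\beta\N,+)$ are the minimal nonempty closed $\s$-invariant subsets of $\N^*$. (In \cite{HS} they are the minimal left ideals.) Each is a copy of the universal minimal system, so any two are isomorphic; see \cite{HS}, Chapter 19.

\section{Solvable systems}\label{sec:solvable}

Let $X$ be a system, $W$ a state space, and $R \sub X \times W \times W$. A \textbf{solution} of $R$ is a continuous $f: X \to W$ such that
$$(x,f(x),f(hx)) \in R \qquad \text{for all } x \in X.$$
A \textbf{backward solution} is defined in the same way with $h^{-1}$ in place of $h$. We call $R$ a \textbf{rule} if it is a closed $G_\delta$ set and, for all $x \in X$ and $w \in W$, there is some $w'$ with $(x,w,w') \in R$.

The system $X$ is \textbf{solvable} if every rule has a solution and a backward solution. It is \textbf{finitely solvable} if this holds for every clopen rule with a finite state space. By always selecting the first admissible $w'$, we see that $X$ is finitely solvable if and only if, for every finite $W$ and continuous $F: X \times W \to W$, each of the equations
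$$f(hx) = F(x,f(x)) \qquad \text{and} \qquad f(x) = F(x,f(hx))$$
is satisfied by some coloring $f$.

A \textbf{Parovi\v{c}enko system} is a chain transitive, solvable system in which every nonempty $G_\delta$ set has nonempty interior.

To see the connection with $F$-spaces, let $U_0$ and $U_1$ be disjoint open $F_\s$ sets, and let $W = \{0,1\}$. If $f$ solves the rule $\set{(x,w,w')}{x \notin U_{1-w'}}$, then $f \circ h$ separates $U_0$ from $U_1$.

\begin{lemma}\label{lem:shift}
$(\N^*,\s)$ is a Parovi\v{c}enko system.
\end{lemma}
\begin{proof}
The condition on $G_\delta$ sets is classical, and chain transitivity is Theorem 5.3 of \cite{Br1}.

Let $R$ be a rule, and write $R = \bigcap_k R_k$ with the $R_k$ clopen and decreasing. Let $R_k(p) \sub W \times W$ be the section of $R_k$ at $p$. The map $p \mapsto R_k(p)$ is a coloring of $\N^*$, so it is represented by a sequence $\seq{R_k(n)}{n \in \N}$ with the same finite set of values. Each value is a closed relation with domain $W$. For fixed $k$ we have $R_{k+1}(n) \sub R_k(n)$ for almost all $n$. So we may choose $k(n) \to \infty$ such that $S_n = R_{k(n)}(n)$ is contained in $R_k(n)$ for all $k \leq k(n)$.

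By recursion, choose $w_n$ with $(w_n,w_{n+1}) \in S_n$ for all $n$. The map represented by this sequence solves every $R_k$, so it solves $R$. By recursion downward from $N$, for each $N$, and compactness, there is also a sequence with $(w_n,w_{n-1}) \in S_n$ for all $n \geq 1$. It represents a backward solution.
\end{proof}

\begin{lemma}\label{lem:odometer}
$\Omega$ is finitely solvable, and it is a quotient of every chain transitive, finitely solvable system.
\end{lemma}
\begin{proof}
If $W$ is finite and $F: \Omega \times W \to W$ is continuous, then for some $m$ the value $F(x,w)$ depends only on $w$ and on $x$ modulo $m$. The map $(i,w) \mapsto (i+1,F(i,w))$ on $\Z/m\Z \times W$ has a periodic orbit. This gives a periodic sequence $\seq{w_n}{n \in \Z}$ with $w_{n+1} = F(n,w_n)$, which extends to a solution on $\Omega$. The map $x \mapsto -x$ converts backward equations to forward ones.

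Now let $X$ be chain transitive and finitely solvable, and fix $x_0 \in X$. For each $m$ there is a coloring $f_m: X \to \Z/m\Z$ with $f_m(hx) = f_m(x)+1$, and we may assume $f_m(x_0) = 0$. If $m$ divides $m'$, then $f_{m'} \equiv f_m$ modulo $m$ by forward induction. So the $f_m$ define a continuous map $X \to \Omega$ commuting with $h$. It is onto because $\Omega$ is minimal.
\end{proof}

Call a subalgebra of $\B(X)$ \textbf{good} if it is countable, closed under $h$ and $h^{-1}$, and corresponds to a finitely solvable quotient.

\begin{lemma}\label{lem:good}
The union of a countable chain of good subalgebras is good. If $X$ is finitely solvable, then every countable subset of $\B(X)$ is contained in a good subalgebra.
\end{lemma}
\begin{proof}
An equation with a finite state space is described by finitely many clopen sets, and so is a solution. This gives the first claim. For the second, close the given set under the Boolean operations, $h^{\pm 1}$, and a choice of solutions.
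\end{proof}

The next lemma provides a counter that waits for given sets in turn.

\begin{lemma}\label{lem:counter}
Let $X$ be chain transitive and finitely solvable, let $m \geq 2$, and let $A_i$, for $i \in \Z/m\Z$, be nonempty clopen sets. There is a coloring $t: X \to \Z/m\Z$ with
$$t(hx) = \begin{cases} t(x)+1 & \text{if } x \in A_{t(x)}, \\ t(x) & \text{otherwise,} \end{cases}$$
and $t$ takes each value $i$ somewhere in $A_i$. In particular, $X$ has no isolated points.
\end{lemma}
\begin{proof}
The coloring exists by finite solvability. Suppose $t^{-1}(i) \neq \0$. If $t^{-1}(i)$ missed $A_i$, then it would equal $X$ by forward induction, which is absurd. So it meets $A_i$, and hence $t^{-1}(i+1) \neq \0$. For the last claim, take $m=2$ and $A_0 = A_1$.
\end{proof}

We now need a substitute for Ramsey's theorem. Let $X$ be chain transitive and finitely solvable, let $M$ be a finite semigroup, and let $c: X \to M$ be a coloring. The \textbf{value} of a chain $x_0,\dots,x_n$ is $c(x_0) \cdots c(x_{n-1})$. For each nonempty clopen $D$, fix colorings $p_D,q_D: X \to M$ with
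\begin{align*}
p_D(hx) &= \begin{cases} c(x) & \text{if } x \in D, \\ p_D(x)c(x) & \text{if } x \notin D, \end{cases} \\
q_D(x) &= \begin{cases} c(x) & \text{if } hx \in D, \\ c(x)q_D(hx) & \text{if } hx \notin D. \end{cases}
\end{align*}
Consider a chain for the coloring $(1_D,p_D,q_D)$ that has no interior term in $D$. Following the two equations along the chain, we see that its value is $p_D(x_n)$ if $x_0 \in D$, and is $q_D(x_0)$ if $x_n \in D$. If both ends are in $D$, we call it a \textbf{$D$-block}.

\begin{lemma}\label{lem:ramsey}
There are a nonempty clopen $D$ and an idempotent $e \in M$ such that $p_D = q_D = e$ on $D$.
\end{lemma}
\begin{proof}
Let $x \in D$. Cutting a chain from $x$ to $x$ shows that $x$ begins some $D$-block and ends some $D$-block, and that these may be taken to be chains for any further colorings we name. So $p_D(D)$ and $q_D(D)$ both equal the set of values of $D$-blocks. Let $S_D$ be the semigroup generated by this set.

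If $D' \sub D$ is nonempty and clopen, then each generator of $S_{D'}$ is the value of a $D'$-block that is a concatenation of $D$-blocks. Thus $S_{D'} \sub S_D$. Choose $D$ so that $S = S_D$ is as small as possible. Then $S_{D'} = S$ for every such $D'$. We use this for two kinds of sets $D'$.

First, let $s \in p_D(D)$ and take $D' = D \cap p_D^{-1}(s)$. In a concatenation as above, the last $D$-block has value $s$. Hence $S = \{s\} \cup Ss$. Using $q_D$ in place of $p_D$ gives $S = \{s\} \cup sS$.

Second, let $K$ be a finite group, and let $k: X \to K$ be a coloring that equals the identity off $D$. Solve $r(hx) = r(x)k(x)$, and let $D'$ be a nonempty clopen subset of $D$ on which $r$ is constant. If $x_0,\dots,x_n$ is a $D'$-block and an $r$-chain, then $k(x_0) \cdots k(x_{n-1})$ is the identity.

Take $K = \Z/2\Z$ and $k = 1_D$. Then each generator of $S_{D'}$ is a product of an even number of generators of $S$, so $S = SS$. Combined with the first step, this gives $S = Ss = sS$ for every generator $s$, and hence for every $s \in S$. So $S$ is a group. Now take $K = S$ and $k = q_D$ on $D$. Then each generator of $S_{D'}$ is the identity $e$ of $S$, so $S = \{e\}$.
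\end{proof}

With $D$ and $e$ as in this lemma, a $(1_D,p_D,q_D)$-chain $x_0,\dots,x_n$ that has at least two interior terms in $D$ has value
\begin{equation}\label{eq:value}
q_D(x_0)\,e\,p_D(x_n).
\end{equation}
So the value of such a chain depends only on its ends. We use this to copy a finite amount of information from an extension down to a finitely solvable system.

\begin{lemma}\label{lem:finitelifting}
Let $\rho: Y \to Z$ be a quotient map, where $Y$ is chain transitive and $Z$ is finitely solvable. Let $a: Z \to \Sigma$ and $b: Y \to V$ be colorings, and let
$$E = E_{a,b} = \set{(a(\rho y),b(y),b(hy))}{y \in Y}.$$
Regard $(s,v,v') \in E$ as an edge from $v$ to $v'$ with label $s$.
\begin{enumerate}
\item There are a coloring $\kappa$ of $Z$ and a nonempty clopen $D \sub Z$ with the following property. Suppose $z_0,\dots,z_n$ is a $\kappa$-chain with at least two interior terms in $D$, and $y,y' \in Y$ satisfy $\kappa(\rho y) = \kappa(z_0)$ and $\kappa(\rho y') = \kappa(z_n)$. Then some walk from $b(y)$ to $b(y')$ has labels $a(z_0),\dots,a(z_{n-1})$ and uses every edge of $E$.
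\item There is a coloring $f: Z \to V$ with
$$\set{(a(z),f(z),f(hz))}{z \in Z} = E.$$
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the set of all subsets of $V \times \mathcal P(E) \times V$, with the product
$$mm' = \set{(v,F \cup F',v'')}{(v,F,v') \in m,\ (v',F',v'') \in m'}.$$
Let $c(z)$ be the set of triples $(v,\{t\},v')$ with $t = (a(z),v,v') \in E$. Then $(v,F,v') \in c(z_0) \cdots c(z_{n-1})$ if and only if some walk from $v$ to $v'$ with labels $a(z_0),\dots,a(z_{n-1})$ uses exactly the edges in $F$. Apply Lemma~\ref{lem:ramsey} in $Z$ to get $D$ and $e$. Write $p = p_D$, $q = q_D$, and $\kappa = (1_D,p,q)$.

Let $y,y' \in Y$. By concatenating chains, we find a $(b,\kappa \circ \rho)$-chain from $y$ to $y'$ whose interior terms include a witness for each edge of $E$, and two terms in $\rho^{-1}(D)$. Its image under $b$ is a walk using every edge. Its image under $\rho$ is a $\kappa$-chain, to which \eqref{eq:value} applies. Therefore
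$$(b(y),E,b(y')) \in q(\rho y)\,e\,p(\rho y').$$
By \eqref{eq:value} again, the right-hand side is the value of any chain as in $(1)$. This proves $(1)$.

For $(2)$, take $y = y' \in \rho^{-1}(D)$ and put $v = b(y)$. Then $(v,E,v) \in e$. Use backward solvability to find colorings $F: Z \to \mathcal P(E)$ and $f: Z \to V$ that obey the following clopen rule, where $t(z) = (a(z),f(z),f(hz))$:
\begin{itemize}
\item If $z \in D$, then $F(z) = E$ and $f(z) = v$.
\item If $z \notin D$ and $(v,F(hz),f(hz)) \in p(hz)$, then $(v,F(z),f(z)) \in p(z)$, $t(z) \in E$, and $F(hz) = F(z) \cup \{t(z)\}$.
\end{itemize}
In the second case suitable values at $z$ exist because $p(hz) = p(z)c(z)$.

The clopen condition $(v,F(z),f(z)) \in p(z)$ holds on $D$ and passes from $hz$ to $z$. By backward induction it holds everywhere. So the conclusion of the second case holds for all $z \notin D$. For $z \in D$ we have $f(z) = v$ and $(v,F(hz),f(hz)) \in p(hz) = c(z)$, which gives $t(z) \in E$ and $F(hz) = \{t(z)\}$. Thus $t(Z) \sub E$.

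The clopen condition $F(z) \sub t(Z)$ holds on $h(D)$ and passes from $z$ to $hz$. By forward induction it holds everywhere, and on $D$ it says that $E \sub t(Z)$.
\end{proof}

\section{A characterization of $\s$}\label{sec:characterization}

We first show that in a Parovi\v{c}enko system one can pass from approximate solutions to exact ones. The set $R$ in the next lemma need not be a rule.

\begin{lemma}\label{lem:compactness}
Let $X$ be a Parovi\v{c}enko system, $W$ a state space, and $R \sub X \times W \times W$ a closed $G_\delta$ set.
\begin{enumerate}
\item If every clopen set containing $R$ has a solution, then so does $R$.
\item If these solutions can moreover be chosen with ranges meeting any finitely many given nonempty clopen subsets of $W$, then $R$ has a surjective solution.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $R = \bigcap_n R_n$ with the $R_n$ clopen and decreasing.

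$(1)$ Choose successively finer finite clopen partitions $\mathcal W_n$ of $W$ such that membership of $(x,w,w')$ in $R_n$ depends only on $x$ and on the $\mathcal W_n$-cells of $w$ and $w'$. Let $f_n$ solve $R_n$. Fix $x_* \in X$, let $w_*$ be a cluster point of the sequence $f_n(x_*)$, and let $C_n$ be the $\mathcal W_n$-cell of $w_*$. Replacing each $f_n$ by a later term, we may assume $f_n(x_*) \in C_n$. The $G_\delta$ set $\bigcap_n f_n^{-1}(C_n)$ then contains a nonempty clopen set $D$.

By backward solvability there are colorings $S_n$ of $X$, whose values are unions of $\mathcal W_n$-cells, such that $S_n(x) = C_n$ for $x \in D$, and
$$S_n(x) = \set{w}{(x,w,w') \in R_n \text{ for some } w' \in S_n(hx)}$$
for $x \notin D$. Backward induction from $D$ shows that $f_n(x) \in S_n(x)$ and $S_{n+1}(x) \sub S_n(x)$ for all $x$. Put
$$K_n(x,w) = \set{w' \in S_n(hx)}{(x,w,w') \in R_n}.$$
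This is a union of $\mathcal W_n$-cells, and it decreases with $n$. It is nonempty whenever $w \in S_n(x)$: for $x \notin D$ this is the definition of $S_n$, and for $x \in D$ it contains $f_n(hx)$.

Let $R'$ be the closed $G_\delta$ set of all $(x,w,w')$ such that
\begin{itemize}
\item if $hx \in D$, then $w' = w_*$, and
\item for every $n$, if $w \in S_n(x)$, then $w' \in K_n(x,w)$.
\end{itemize}
Given $x$ and $w$, the second requirement can be met by compactness. If $hx \in D$, then each nonempty $K_n(x,w)$ equals $C_n$, so $w_*$ meets it. Thus $R'$ is a rule. Let $f$ be a solution. The clopen condition $f(x) \in S_n(x)$ holds on $D$ and passes from $x$ to $hx$, so it holds everywhere. Hence $f$ solves every $R_n$.

$(2)$ The idea is to express surjectivity by additional closed conditions. We begin with an observation. Given nonempty clopen sets $A,D_0,D_1$, there is a coloring $u: X \to \{0,1\}$ such that $u(hx) = u(x)$ for $x \notin A$, and $u$ takes the value $i$ somewhere in $D_i$ for $i=0,1$. To see this, apply Lemma~\ref{lem:counter} to the four sets $D_0,A,D_0,A$, and let $u$ be $0$ where $t \in \{0,1\}$ and $1$ elsewhere. Then $u$ takes both values in $D_0$, so either $u$ or $1-u$ works.

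Let $\set{U_j}{j \in \w}$ list the nonempty clopen subsets of $W$. Let $f_n$ be a solution of $R_n$ whose range meets $U_j$ for all $j \leq n$. Start with $D_0 = D_1 = X$. For each pair $j \leq n$ in turn, apply the observation to $A = f_n^{-1}(U_j)$ to get a coloring $u_{n,j}$, and shrink $D_i$ to $D_i \cap u_{n,j}^{-1}(i)$. Each of the two decreasing sequences has an intersection with nonempty interior. So we end with nonempty clopen sets $D_0,D_1$ such that $u_{n,j} = i$ on $D_i$ for all $j \leq n$.

Now use the state space $W \times 2^\w$. Let $R_n^+$ be the clopen set of all $(x,(w,u),(w',u'))$ such that $(x,w,w') \in R_n$ and, for every $j \leq n$,
\begin{itemize}
\item $u(j) = i$ if $x \in D_i$, and
\item $u'(j) = u(j)$ if $w \notin U_j$.
\end{itemize}
The maps $f_n$ and $u_{n,j}$ give a solution of $R_n^+$. Every clopen set containing $\bigcap_n R_n^+$ contains some $R_n^+$, so by $(1)$ the intersection has a solution $(f,u)$. In particular $f$ solves $R$. If the range of $f$ missed $U_j$, then $\set{x}{u(x)(j) = 0}$ would be an invariant clopen set containing $D_0$ and missing $D_1$. This is impossible, so $f$ has dense range and is onto.
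\end{proof}

Next is our version of Parovi\v{c}enko's lifting lemma. As shown in \cite{Br2}, some hypothesis on $Z$ is needed.

\begin{theorem}\label{thm:lifting}
Let $\pi: X \to Z$ and $\rho: Y \to Z$ be quotient maps, where $X$ is a Parovi\v{c}enko system, $Y$ is chain transitive and metrizable, and $Z$ is finitely solvable. Then there is a quotient map $f: X \to Y$ with $\rho \circ f = \pi$.
\end{theorem}
\begin{proof}
We need a surjective solution of the closed $G_\delta$ set
$$R = \set{(x,y,y') \in X \times Y \times Y}{\rho y = \pi x \text{ and } y' = hy}.$$
For colorings $a$ of $Z$ and $b$ of $Y$, let
$$R_{a,b} = \set{(x,y,y')}{(a(\pi x),b(y),b(y')) \in E_{a,b}}.$$
These clopen sets decrease as $a$ and $b$ are refined, and their intersection is $R$. So any clopen set containing $R$ contains $R_{a,b}$ for all sufficiently fine $a$ and $b$.

Let $f_0: Z \to b(Y)$ be given by Lemma~\ref{lem:finitelifting}$(2)$, and let $s: b(Y) \to Y$ choose a point of each color. Then $s \circ f_0 \circ \pi$ solves $R_{a,b}$. Every edge of $E_{a,b}$ occurs, so its range meets every color class of $b$. Lemma~\ref{lem:compactness}$(2)$ now applies.
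\end{proof}

Let $X$ and $X'$ be Parovi\v{c}enko systems. A \textbf{good isomorphism} is an isomorphism, commuting with $h$, from a good subalgebra of $\B(X)$ onto a good subalgebra of $\B(X')$.

\begin{lemma}\label{lem:backandforth}
Good isomorphisms exist, and the union of a countable chain of them is good. A good isomorphism extends to one whose domain contains any given element of $\B(X)$, and to one whose range contains any given element of $\B(X')$.
\end{lemma}
\begin{proof}
The first sentence follows from Lemmas \ref{lem:odometer} and \ref{lem:good}. Let $\theta$ be a good isomorphism with domain $\A$. Choose a good $\A_1 \supseteq \A$ containing the given element of $\B(X)$. The inclusion $\A \sub \A_1$ is dual to a quotient map $\rho: Y \to Z$, and $\theta$ is dual to a quotient map $\pi: X' \to Z$. Theorem~\ref{thm:lifting} gives an embedding of $\A_1$ into $\B(X')$ that extends $\theta$ and commutes with $h$. The other direction is symmetric.
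\end{proof}

\begin{theorem}\label{thm:main}
Assume \emph{CH}. Up to isomorphism, $(\N^*,\s)$ is the only Parovi\v{c}enko system of weight $\continuum$. In particular, the Main Theorem holds.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:shift}, $(\N^*,\s)$ is such a system. Given two of them, list each clopen algebra in order type $\w_1$. Lemma~\ref{lem:backandforth} provides an increasing $\w_1$-sequence of good isomorphisms whose domains and ranges exhaust the two lists. Its union is dual to an isomorphism of the systems.
\end{proof}

The definition of a Parovi\v{c}enko system is symmetric in $h$ and $h^{-1}$, so this contains the main theorem of \cite{Br2}. To get more, we need other examples of Parovi\v{c}enko systems.

\begin{remark}\label{rem:coding}
View $W$ as a closed subset of $2^\w$. A continuous map $X \to W$ is then described by a sequence of elements of $\B(X)$. A closed $G_\delta$ set $R = \bigcap_n R_n$ is described by such a sequence and a real, and by compactness it is a rule if and only if each of the decreasing clopen sets $R_n$ is. So being a rule, and being a solution, are expressed by countably many Boolean equations among these elements and their images under $h^{\pm 1}$. It follows that an extension of the universe with no new countable sequences of ordinals does not change whether a Boolean algebra with an automorphism is dual to a Parovi\v{c}enko system.
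\end{remark}

Let $\mathsf T_0$ be the first-order theory of nontrivial Boolean algebras with an automorphism satisfying forward induction. Its models are the algebras $\B(X)$ with $X$ chain transitive. Let $\mathsf T$ be $\mathsf T_0$ together with the sentences expressing finite solvability, one for each size of the state space.

\begin{lemma}\label{lem:saturated}
Every $\aleph_1$-saturated model of $\mathsf T$ is dual to a Parovi\v{c}enko system.
\end{lemma}
\begin{proof}
By saturation, a decreasing sequence of nonzero elements has a nonzero lower bound. This is the condition on $G_\delta$ sets. Let $R = \bigcap_n R_n$ be a rule. Each clopen $R_n$ depends only on a finite partition of $W$, so it has a solution by finite solvability. By Remark~\ref{rem:coding} and saturation, the $R_n$ have a common solution. Backward solutions are found in the same way.
\end{proof}

\begin{corollary}\label{cor:involution}
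Assume \emph{CH}. There is an autohomeomorphism $\iota$ of $\N^*$ with $\iota^2 = \mathrm{id}$ and $\iota\s\iota = \s^{-1}$. In particular, $\s$ is a product of two involutions.
\end{corollary}
\begin{proof}
Take an ultrapower of $\B(\Omega)$ by a free ultrafilter on $\N$. It is an $\aleph_1$-saturated model of $\mathsf T$ of size $\continuum$. By Lemma~\ref{lem:saturated} and Theorem~\ref{thm:main}, it is isomorphic to $(\Inf,\s)$. The ultrapower of $A \mapsto -A$ gives $\iota$, and $\s = \iota \circ (\iota\s)$.
\end{proof}

The next result does not use CH. See \cite{CK} for the terminology.

\begin{theorem}\label{thm:theory}
$\mathsf T$ is complete and is the model companion of $\mathsf T_0$. In particular, it axiomatizes the theory of $(\Inf,\s)$.
\end{theorem}
\begin{proof}
Let $\A_0 \sub \A_1$ be countable models of $\mathsf T$, and let $\B_i$ be an $\aleph_1$-saturated elementary extension of $\A_i$. By Lemmas \ref{lem:saturated} and \ref{lem:backandforth}, the good isomorphisms between $\B_0$ and $\B_1$ form a back-and-forth system, so they preserve all formulas. The identity on $\A_0$ is one of them. Hence $\A_0$ is an elementary substructure of $\A_1$, and $\mathsf T$ is model complete. By Lemma~\ref{lem:odometer}, the model $\B(\Omega)$ embeds in every model, so $\mathsf T$ is complete.

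It remains to embed a given model $\B(X)$ of $\mathsf T_0$ in a model of $\mathsf T$. Fix finitely many clopen sets $A_i$ and some $m \in \N$, and color $X$ by membership in the sets $h^j(A_i)$ for $|j| \leq m$. Repeating a closed chain that meets every color class gives a periodic sequence $\seq{x_n}{n \in \Z}$. Put $A_i' = \set{n}{x_n \in A_i}$. For $|j| \leq m$ we have $n \in A_i'+j$ if and only if $x_n \in h^j(A_i)$. So the sets $A_i'+j$ and the sets $h^j(A_i)$ satisfy the same Boolean equations. Thus each finite part of the diagram of $\B(X)$ is satisfied in $\B(\Omega)$, and the compactness theorem finishes the proof.
\end{proof}

The decidability of this theory, and the fact that $\B(\Omega)$ is a model of it, can also be derived from B\"uchi's theorem \cite{Buc}. Ghilardi and van Gool \cite{GvG} have a related theorem, identifying the monadic theory of $\w$ as the model companion of a temporal logic.

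The following observation adapts the theorem of van Douwen and van Mill \cite{vDM} that Parovi\v{c}enko's characterization implies CH.

\begin{corollary}
\emph{CH} holds if and only if all Parovi\v{c}enko systems of weight $\continuum$ are isomorphic.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose $\continuum \geq \aleph_2$. We build two continuous elementary chains of models $\B_\alpha$ of $\mathsf T$, each of size $\continuum$, with $\B_{\alpha+1}$ always $\aleph_1$-saturated.

The first chain has length $\w_1$. Along with it we choose increasing ultrafilters $u_\alpha$ on $\B_\alpha$, such that some member of $u_{\alpha+1}$ lies below every member of $u_\alpha$. The union has an ultrafilter generated by $\aleph_1$ elements. The second chain has length $\w_2$. Here some element of $\B_{\alpha+1}$ splits every nonzero element of $\B_\alpha$, which can be arranged because models of $\mathsf T$ are atomless. The union has no ultrafilter generated by $\aleph_1$ elements. Both unions are $\aleph_1$-saturated and of size $\continuum$, so Lemma~\ref{lem:saturated} applies.
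\end{proof}

\section{Selective minimal right ideals}\label{sec:selective}

Rudin \cite{Rud} proved that, under CH, the autohomeomorphisms of $\N^*$ act transitively on the $P$-points. In this section we prove an analogue for the autohomeomorphisms that commute with $\s$. It rests on a version of Theorem~\ref{thm:lifting} in which part of the lifting is prescribed.

If $T \sub \N$ is infinite and co-infinite, a \textbf{gap} of $T$ is a maximal interval of $\N \setminus T$ lying between two elements of $T$. For clopen sets $D$ and $U$ in any system, we say that $U$ \textbf{meets the gaps of} $D$ if there is a clopen set $S$ with
$$S \cap D = \0, \qquad h(D) \setminus D \sub S, \qquad h(S \setminus U) \sub S.$$
In $(\N^*,\s)$, the set $U^*$ meets the gaps of $T^*$ if and only if almost every gap of $T$ contains a point of $U$. Indeed, if the latter holds, we obtain $S$ by taking the part of each gap up to and including its first point of $U$. Conversely, in a late gap that misses $U$, a set representing $S$ would have to contain the whole gap and the next point of $T$. By symmetry, the same equivalence holds in $(\N^*,\s^{-1})$.

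An infinite, co-infinite $T \sub \N$ is \textbf{sparse} for a quotient map $\pi: \N^* \to Z$ if $\pi^{-1}(U)$ meets the gaps of $T^*$ for every nonempty clopen $U \sub Z$. If $\seq{z_n}{n \in \N}$ represents $\pi$, this says that the sequence visits each such $U$ during almost every gap.

\begin{lemma}\label{lem:filling}
Let $\rho: Y \to Z$ be a quotient map between metrizable, chain transitive, finitely solvable systems. Let $\seq{z_n}{n \in \N}$ represent a quotient map $\pi: \N^* \to Z$, and let $T$ be sparse for $\pi$. Suppose points $y_n \in Y$ are given for $n \in T$, such that
\begin{enumerate}
\item $d(\rho y_n,z_n) \to 0$ along $T$, and
\item $d(hy_n,y_{n+1}) \to 0$ along $T \cap (T-1)$, if this set is infinite.
\end{enumerate}
Then we can choose $y_n$ for $n \notin T$ so that $\seq{y_n}{n \in \N}$ represents a quotient map $f: \N^* \to Y$ with $\rho \circ f = \pi$, and $T$ is sparse for $f$.
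\end{lemma}
\begin{proof}
Fix $\varepsilon>0$ and finitely many nonempty clopen sets $U \sub Y$. Choose colorings $a$ of $Z$ and $b$ of $Y$ whose classes have diameter less than $\varepsilon$. We may assume that the $h$-images of the classes of $b$ are equally small. By Lemma~\ref{lem:counter}, neither system has isolated points, so we may also assume that each chosen $U$ contains two classes of $b$. Take $\kappa$ and $D$ from Lemma~\ref{lem:finitelifting}$(1)$.

Consider a gap $\set{n}{i<n<j}$ of $T$. If it is late enough, then $z_i,\dots,z_j$ is a $\kappa$-chain, $\kappa(\rho y_i) = \kappa(z_i)$, and $\kappa(\rho y_j) = \kappa(z_j)$. Splitting $D$ into two nonempty clopen sets and using sparseness, we may also assume that this chain has two interior terms in $D$. So there is a walk $v_i,\dots,v_j$ from $b(y_i)$ to $b(y_j)$, with labels $a(z_i),\dots,a(z_{j-1})$, that uses every edge of $E_{a,b}$.

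For $i<n<j$, let $y_n$ witness the edge $(a(z_n),v_n,v_{n+1})$. Then $d(\rho y_n,z_n) < \varepsilon$ and $d(hy_n,y_{n+1}) < \varepsilon$. Comparing $y_i$ with a witness for the first edge gives $d(hy_i,y_{i+1}) < 2\varepsilon$. Every color, with the possible exception of $v_i$, is the color of some $y_n$ in the gap. So these points visit each chosen $U$.

For each choice of $\varepsilon$ and the sets $U$, we have filled almost every gap. Now fill each gap according to one such choice, letting $\varepsilon \to 0$ and letting the sets $U$ exhaust the nonempty clopen subsets of $Y$, slowly enough. Choose the finitely many remaining terms arbitrarily. Then $d(\rho y_n,z_n) \to 0$, $d(hy_n,y_{n+1}) \to 0$, and every nonempty clopen subset of $Y$ is visited during almost every gap.
\end{proof}

Call a nonempty closed $P \sub \N^*$ \textbf{selective} if it has the following property: for every $G_\delta$ set $G \supseteq P$ and all nonempty clopen sets $U_0,U_1,\dots$, there is a clopen $D \neq \N^*$ such that $P \sub D \sub G$ and each $U_k$ meets the gaps of $D$. A selective set is a $P$-set. The definition uses only the topology and $\s$, so selectivity is preserved by every autohomeomorphism that commutes with $\s$.

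\begin{lemma}\label{lem:selective}
$\{p\}$ is selective if and only if $p$ is a selective ultrafilter. Under \emph{CH}, some minimal right ideal is selective.
\end{lemma}
\begin{proof}
Given countably many infinite subsets of $\N$, there is a partition of $\N$ into finite intervals such that each of the sets meets almost every interval. So to verify selectivity it is enough to find, for each $G$ and each interval partition, a co-infinite $T$ with $P \sub T^* \sub G$, all of whose gaps contain an interval of the partition.

An ultrafilter is selective if and only if it is a $P$-point and, for each interval partition, has a member meeting each interval at most once. For such an ultrafilter we obtain $T$ by keeping only the even or only the odd intervals. Conversely, suppose $\{p\}$ is selective. Then $p$ is a $P$-point. Given an interval partition, let $U$ be its set of left endpoints. There is some $T \in p$, with all its elements of the same parity, such that almost every gap of $T$ meets $U$. Then $T$ meets almost every interval at most once.

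By \cite{Br1}, Section 3, the minimal right ideals correspond to the maximal filters of thick sets, where a set is thick if it contains arbitrarily long intervals. Under CH the construction given there produces such a filter from a $\sub^*$-decreasing $\w_1$-sequence of thick sets, and at any stage we are free to pass to a thick subset. For any interval partition, a thick set has a co-infinite thick subset all of whose gaps contain an interval of the partition. Pass to such a subset cofinally often for each partition.
\end{proof}

\begin{theorem}\label{thm:rudin}
Assume \emph{CH}.
\begin{enumerate}
\item Every isomorphism between two selective minimal right ideals extends to an autohomeomorphism of $\N^*$ commuting with $\s$. In particular, these ideals form a single orbit under the centralizer of $\s$.
\item The selective ultrafilters form a single orbit under the centralizer of $\s$.
\end{enumerate}
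\end{theorem}
\begin{proof}
Let $\varphi: P \to P'$ be the given isomorphism or, in case $(2)$, the unique map between two selective singletons. We repeat the proof of Theorem~\ref{thm:main} with $X = X' = \N^*$, using only those good isomorphisms $\theta$ with $\varphi(A \cap P) = \theta(A) \cap P'$ for all $A$ in the domain. Dually, these are the pairs of quotient maps $\pi,\pi': \N^* \to Z$, with $Z$ metrizable and finitely solvable, such that $\pi' \circ \varphi = \pi$ on $P$.

To begin, let $\pi: \N^* \to \Omega$ be any quotient map. Let $\pi'$ be the translate of $\pi$ such that $\pi' \circ \varphi$ and $\pi$ agree at one chosen point of $P$. In case $(1)$ they then agree on $P$ by minimality. The condition is clearly preserved at limit stages.

For a successor stage, suppose $\pi = \rho \circ \pi_1$, where $\pi_1: \N^* \to Y$ is a larger metrizable, finitely solvable quotient. We need a quotient map $f: \N^* \to Y$ with $\rho \circ f = \pi'$ and $f = \pi_1 \circ \varphi^{-1}$ on $P'$. Let $\seq{y_n}{n \in \N}$ represent a continuous $g: \N^* \to Y$ that extends $\pi_1 \circ \varphi^{-1}$. In case $(1)$ let
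$$G = \set{p \in \N^*}{\rho(g(p)) = \pi'(p) \text{ and } h(g(p)) = g(\s p)}.$$
In case $(2)$, replace the second equation by the requirement that $p$ have the same parity as the point of $P'$. In either case $G$ is a $G_\delta$ set containing $P'$.

By selectivity there is a set $T$, sparse for $\pi'$, with $P' \sub T^* \sub G$. The points $y_n$ for $n \in T$ satisfy the hypotheses of Lemma~\ref{lem:filling}. That lemma gives a quotient map $f$ that agrees with $g$ on $T^*$, as required. The opposite step is symmetric. The automorphism obtained after $\w_1$ steps commutes with $\s$ and extends $\varphi$.
\end{proof}

Under CH there are $P$-points that are not selective. By Rudin's theorem the topology of $\N^*$ cannot tell them from the selective ones, but the topology and $\s$ together can.

\begin{question}
Under \emph{CH}, what are the orbits of the centralizer of $\s$ on all of the minimal right ideals that are $P$-sets?
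\end{question}

\section{Failure of the characterization in the Cohen model}\label{sec:independence}

Consider the statement that every chain transitive, solvable autohomeomorphism of $\N^*$ is isomorphic to $\s$ or to $\s^{-1}$. It follows from CH. It also holds in Shelah's model \cite{She} in which all autohomeomorphisms are trivial; see \cite{Br1}, Section 5. (In that model $\s^{-1}$ must be listed separately, by \cite{vD}.) We now show that it can fail.

The plan is to build an autohomeomorphism for which any $\aleph_1$ nonempty clopen sets meet the gaps of a single nontrivial clopen set. For $\s^{\pm 1}$ this would produce a dominating real.

Following \cite{DH}, call a subalgebra $\A$ of a Boolean algebra $\B$ \textbf{$\aleph_0$-ideal} if, for every $x \in \B$, the ideal $\set{a \in \A}{a \leq x}$ is countably generated. This relation is transitive, and the union of a countable chain of $\aleph_0$-ideal subalgebras is $\aleph_0$-ideal. So is the algebra generated by an $\aleph_0$-ideal subalgebra $\A$ and a countable subalgebra $\mathcal C$. Indeed, its elements are finite joins of elements $a \wedge c$, and $a \wedge c \leq x$ if and only if $a \leq x \vee \neg c$.

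\begin{lemma}\label{lem:embedding}
Assume \emph{CH}, and let $X$ be a chain transitive, finitely solvable system of weight at most $\aleph_1$. There is a quotient map $\pi: \N^* \to X$ such that the set $Q$ of perfect squares is sparse for $\pi$, and $\set{\pi^{-1}(U)}{U \in \B(X)}$ is $\aleph_0$-ideal in $\B(\N^*)$.
\end{lemma}
\begin{proof}
Write $\B(X)$ as the union of a continuous increasing $\w_1$-chain of good subalgebras, with corresponding quotients $Z_\xi$ and with $Z_0 = \Omega$. List the infinite subsets of $\N$ as $\set{C_\xi}{\xi<\w_1}$. We construct compatible quotient maps $\pi_\xi: \N^* \to Z_\xi$, with $Q$ sparse for each, such that
\begin{equation}\label{eq:free}
\pi_{\xi+1}(C_\eta^*) = \rho_\xi^{-1}(\pi_\xi(C_\eta^*)) \qquad \text{for all } \eta \leq \xi,
\end{equation}
where $\rho_\xi: Z_{\xi+1} \to Z_\xi$ is the natural map. Let $\pi_0$ be represented by $n \mapsto n$. At limit stages the map is determined, and $Q$ remains sparse.

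Suppose $\pi_\xi$ is given, and let $\seq{z_n}{n \in \N}$ represent it. We first find a set $T_0$, sparse for $\pi_\xi$ and without consecutive elements, such that the number of points of $T_0$ in a gap of $Q$ tends to infinity.

List the nonempty clopen subsets of $Z_\xi$ as $U_0,U_1,\dots$, and fix $k \geq 1$. Apply Lemma~\ref{lem:counter} with $m = 2k^2$, letting the $A_i$ run cyclically through $U_0,\dots,U_{k-1}$. During almost every gap of $Q$, the points $z_n$ form a $t$-chain on which $t$ takes all $m$ values. So $t$ advances at least $k^2$ times, and the gap contains $k$ disjoint intervals during each of which all of $U_0,\dots,U_{k-1}$ are visited. Choose such intervals in every late gap, with $k$ tending to infinity slowly, and list them all as $J_0<J_1<\cdots$. Then $T_0 = \set{\min J_{2i}}{i \in \N}$ is as required.

For each $\eta \leq \xi$, choose a countable dense subset of $\rho_\xi^{-1}(\pi_\xi(C_\eta^*))$. List all pairs $(C_\eta,w)$, with $w$ in the set chosen for $\eta$, as $(B_\ell,w_\ell)$ for $\ell \in \N$, repeating each pair infinitely often. Since $\rho_\xi w_\ell$ is a cluster point of $\seq{z_n}{n \in B_\ell}$, we can choose $n_\ell \in B_\ell$ with $d(z_{n_\ell},\rho_\xi w_\ell) < 2^{-\ell}$. Make the $n_\ell$ increase so fast that, before $n_0$ and between any two of them, there is a whole gap of $Q$ containing at least five points of $T_0$.

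Obtain $T$ from $T_0$ by adding each $n_\ell$ and deleting the nearest point of $T_0$ strictly on each side of it. Between any two points of $T$ lies a gap of $T_0$. So $T$ is sparse for $\pi_\xi$ and has no consecutive elements. A gap of $Q$ loses a bounded number of points of $T_0$, so almost every gap of $Q$ contains a gap of $T$.

Put $y_{n_\ell} = w_\ell$, and for the other $n \in T$ choose any $y_n \in \rho_\xi^{-1}(z_n)$. Let $\pi_{\xi+1}$ be given by Lemma~\ref{lem:filling}. Then $T$, and hence $Q$, is sparse for $\pi_{\xi+1}$. The closed set $\pi_{\xi+1}(C_\eta^*)$ contains the dense set chosen for $\eta$, so \eqref{eq:free} holds.

Let $\pi$ be the limit of the $\pi_\xi$. By \eqref{eq:free}, and by compactness at limit stages, $\pi(C_\eta^*)$ is the full preimage of the closed set $\pi_\eta(C_\eta^*) \sub Z_\eta$. So it is a $G_\delta$ set, and the clopen subsets of $X$ that miss it form a countably generated ideal. These are exactly the $U$ with $\pi^{-1}(U) \sub \N^* \setminus C_\eta^*$.
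\end{proof}

The next lemma is the standard method for extending automorphisms to Cohen extensions. It goes back to Shelah and Stepr\=ans \cite{SS}; see also \cite{DH} and \cite{BD}. We include the proof of the form we need.

\begin{lemma}\label{lem:cohen}
Let $V$ satisfy \emph{CH}, and let $V'$ be obtained from $V$ by adding $\aleph_1$ Cohen reals. Let $\B$ and $\B'$ be $\Inf$ as computed in $V$ and $V'$.
\begin{enumerate}
\item In $V'$, the subalgebra $\B$ is $\aleph_0$-ideal in $\B'$.
\item If, in $V$, $j$ is an isomorphism between two $\aleph_0$-ideal subalgebras of $\B$, then in $V'$ it extends to an automorphism of $\B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(1)$ A set $x \sub \N$ in $V'$ has a name $\dot x$ in a countable part of the forcing. For each condition $r$ of that part in the generic filter, the set $\set{n}{r \Vdash n \in \dot x}$ belongs to $V$ and is contained in $x$. Every subset of $x$ in $V$ is contained in one of these countably many sets.

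$(2)$ We go back and forth in $\w_1$ steps, adding one element at a time. At each step the domain and range are countably generated over those of $j$, so they are $\aleph_0$-ideal in $\B'$. To add $x$ to the domain, take the ideals of the domain below $x$ and below $\neg x$. Their images are generated by the classes of sets $I_0 \sub I_1 \sub \cdots$ and $J_0 \sub J_1 \sub \cdots$, with each $I_k \cap J_k$ finite. These two sequences, and all elements of the current range, lie in an intermediate model $V''$ generated by countably many of the Cohen reals.

Consider the pairs $(s,k)$, where $s$ is a finite binary sequence and $I_k \cap J_k \sub \mathrm{dom}(s)$. An extension may lengthen $s$ and increase $k$, but it must put $1$ at new points of $I_k$ and $0$ at new points of $J_k$. This partial order is countable, so $V'$ contains a set $x'$ that is generic for it over $V''$. By genericity, a set in $V''$ is almost contained in $x'$ if and only if it is almost contained in some $I_k$. It is almost disjoint from $x'$ if and only if it is almost contained in some $J_k$. By Sikorski's extension criterion, we may extend the isomorphism by sending $x$ to the class of $x'$. The opposite step is symmetric.
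\end{proof}

\begin{theorem}\label{thm:cohen}
After adding $\aleph_2$ Cohen reals to a model of \emph{CH}, there is a chain transitive, solvable autohomeomorphism of $\N^*$ that is isomorphic to neither $\s$ nor $\s^{-1}$.
\end{theorem}
\begin{proof}
Index the Cohen reals by $\w_2 \times \w_1$. Let $V_\alpha$ be the model generated by those in $\alpha \times \w_1$, and let $\B_\alpha$ be $\Inf$ as computed in $V_\alpha$. For $\alpha<\w_2$, the model $V_\alpha$ satisfies CH. Let $\A_\alpha = \bigcup_{\beta<\alpha}\B_\beta$ if $\alpha$ is a nonzero limit ordinal, and let $\A_\alpha = \B_\alpha$ otherwise. The two algebras differ only when $\alpha$ has countable cofinality. So by Lemma~\ref{lem:cohen}$(1)$, $\A_\alpha$ is $\aleph_0$-ideal in $\B_\alpha$.

We construct an increasing sequence of automorphisms $h_\alpha$ of $\A_\alpha$, with each $(\A_\alpha,h_\alpha)$ a model of $\mathsf T$. The recursion is carried out with names chosen in $V_0$, so that $\seq{h_\beta}{\beta \leq \alpha} \in V_\alpha$. Let $h_0 = \s$, and take unions at limit stages.

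Given $h_\alpha$, apply Lemma~\ref{lem:embedding} in $V_\alpha$. We get an embedding $j$ of $(\A_\alpha,h_\alpha)$ into $(\B_\alpha,\s)$ whose range is $\aleph_0$-ideal, and such that $j(U)$ meets the gaps of $Q^*$ for every nonzero $U$. By Lemma~\ref{lem:cohen}$(2)$, $j$ extends to an automorphism $\psi \in V_{\alpha+1}$ of the Boolean algebra $\B_{\alpha+1}$. Put
$$h_{\alpha+1} = \psi^{-1} \circ \s \circ \psi.$$
This extends $h_\alpha$. With respect to $h_{\alpha+1}$, every nonzero element of $\A_\alpha$ meets the gaps of $\psi^{-1}(Q^*)$.

In the final model, $h = \bigcup_{\alpha<\w_2}h_\alpha$ is an automorphism of $\Inf$ satisfying forward induction. We view it as a chain transitive autohomeomorphism of $\N^*$. The description of any rule appears in some $V_{\alpha+1}$, where $h_{\alpha+1}$ is isomorphic to $\s$. By Lemma~\ref{lem:shift} and Remark~\ref{rem:coding}, $h$ is solvable.

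Any $\aleph_1$ nonempty clopen sets lie in a single $\A_\alpha$. So, with respect to $h$, they all meet the gaps of one clopen set other than $\0$ and $\N^*$. Suppose that $\s$ or $\s^{-1}$ had this property. Then there would be an infinite, co-infinite $T \sub \N$ such that every infinite $U \in V_0$ meets almost every gap of $T$. Let $F(n)$ be the right endpoint of the second gap of $T$ that begins after $n$. Given an increasing $g: \N \to \N$ in $V_0$, choose $U = \{u_0<u_1<\cdots\}$ in $V_0$ with $u_{k+1}>g(u_k)$. For almost all $n$, the interval $(n,F(n)]$ contains two points of $U$, so $F(n)>g(n)$. This is a contradiction, because Cohen forcing adds no dominating real.
\end{proof}

\begin{corollary}\label{cor:noadjectives}
It is consistent with \emph{ZFC} that some autohomeomorphism of $\N^*$ is isomorphic to neither $\s$ nor $\s^{-1}$, but becomes isomorphic to $\s$ in a countably closed forcing extension.
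\end{corollary}
\begin{proof}
Take $h$ from Theorem~\ref{thm:cohen}, and collapse $\continuum$ to $\aleph_1$ with countable conditions. The algebra $\Inf$ is unchanged, and $h$ is still chain transitive and solvable by Remark~\ref{rem:coding}. Now apply Theorem~\ref{thm:main}.
\end{proof}

Thus ZFC cannot characterize $\s$, even up to inversion, by isomorphism-invariant properties whose truth is unchanged by countably closed forcing. Some restriction of this kind is needed in order to exclude descriptions that build in the desired isomorphism. For example, an infinite discrete forward orbit in $\N^*$ has closure $\beta\N$, so its $\w$-limit set is a copy of $(\N^*,\s)$. Hence $\s$ is the only autohomeomorphism of $\N^*$, up to isomorphism, that is isomorphic to the $\w$-limit set of one of its own infinite discrete forward orbits.

Our example depends on the absence of dominating reals, so it says nothing about the following.

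\begin{question}
Does Martin's Axiom imply that every chain transitive, solvable autohomeomorphism of $\N^*$ is isomorphic to $\s$ or to $\s^{-1}$?
\end{question}

\end{document}
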